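# Drilling veering triangulations by rewriting a word

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parlak and Segerman proved that the veering triangulation obtained by drilling a flow cycle can be computed from the original triangulation. We give a short proof. Write the flow cycle, traversed twice, as a word in the faces. Close this word under two moves: cyclic rotation, and pushing across an edge. The resulting words, taken up to the second move, are exactly the points where the drilled orbit punctures the tetrahedron rectangles. Sorting these points gives the new triangulation.

## 1. Introduction

Let $\Psi$ be a transitive pseudo-Anosov flow on a closed oriented 3-manifold $M$. Let $\Lambda$ be a *perfect set*: a finite nonempty set of closed orbits, containing the singular ones, relative to which $\Psi$ has no perfect fits. The Agol–Guéritaud construction gives a veering triangulation $\mathcal V=\mathcal V(\Psi,\Lambda)$ of $M-\Lambda$. Every finite veering triangulation arises this way [AT, T2].

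A flow cycle $\zeta$ of $\mathcal V$ encodes a closed orbit $\gamma$ of $\Psi$ [LMT]. It is *peripheral* if $\gamma\in\Lambda$. Otherwise $\Lambda\cup\{\gamma\}$ is a larger perfect set, and the *veering parent* is $\mathcal V_\zeta=\mathcal V(\Psi,\Lambda\cup\{\gamma\})$.

**Theorem.** *Given any finite veering triangulation $\mathcal V$ and any flow cycle $\zeta$ of $\mathcal V$, the algorithm of Section 2 terminates. It outputs $\mathcal V$ if $\zeta$ is peripheral, and $\mathcal V_\zeta$ otherwise.*

**Previous work.** The first algorithm with this specification, and the only one I know of, is due to Parlak and Segerman [PS, Theorem 9.1]. It has twelve steps. It grows convex "continents" in the universal cover until they contain a set adapted to the orbit. It then translates flow lines, discards those representing the same point, and separates the rest using a circular order on cusps and cusp leaves. The proof occupies Sections 4–9 of [PS] and relies on the theory of convexity in loom spaces and on continental exhaustions. Earlier, Hall [H] computed veering triangulations from a different input, a flow box decomposition with marked orbits. That algorithm also grows the universal cover.

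**What is new.** We keep the input, output and generality of [PS, Theorem 9.1], and replace its twelve-step procedure by a four-step one. The new ingredient is Proposition 6, which identifies the punctures with classes of words, each puncture occurring exactly once. Their order is then read off from the faces that contain them.

No continents, convex hulls, circular orders, adapted sets or approximations are needed, and the algorithm never builds a covering space. Twisted orbits, non-primitive cycles and non-orientable foliations need no separate treatment. The proof uses only the standard facts listed in Section 3, and no result of [PS]. As in [PS], no bound on the running time is claimed.

**Credit for ideas.** The peripherality test (Step 1) and the plan of assembling the parent inside the old tetrahedron rectangles (Step 4) come from [PS] and are reproved here. The partial order on rectangles, the shrinking in Lemma 5, and the move of pushing a dual path across an edge appear in [LMT]. The induction in Lemma 3 is Newman's diamond argument [N]. Step 2 is in the spirit of Garside's treatment of conjugacy by positive words [G].

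## 2. The algorithm

**Words.** The dual graph of $\mathcal V$ has a node for each tetrahedron and an arrow for each face, pointing from the tetrahedron below to the one above. A *path* is a directed path in this graph, written as a word in the faces.

Each edge $e$ is the top diagonal of one tetrahedron and the bottom diagonal of one tetrahedron. The faces around $e$ form two paths from the first to the second, which we call the *flanks* of $e$. We use two moves.

- A *flip* replaces a subword that is one flank of an edge by the other flank.
- A *rotation* replaces a closed path $f\alpha$, where $f$ is a face, by $\alpha f$.

Write $[\alpha]$ for the class of $\alpha$ under flips alone.

A *flow cycle* is a cyclic sequence of tetrahedra $t_1,\dots,t_m$ in which the bottom diagonal of $t_{i+1}$ is a specified edge $e_i$ of $t_i$. This edge is either the top diagonal of $t_i$ or an equatorial edge of the opposite colour. Go from $t_i$ to $t_{i+1}$ up the flank of $e_i$, using either flank if $e_i$ is the top diagonal. Concatenating gives a closed path $w$ based at $t_1$.

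**Compass labels.** In each tetrahedron, label the ends of the top diagonal $N,S$ and the ends of the bottom diagonal $W,E$, so that $WN$ and $SE$ are red. Either of the two such labellings will do. Order the vertices in two ways.

- From west to east they are $W,S,N,E$ if $NS$ is red, and $W,N,S,E$ if it is blue.
- From south to north they are $S,W,E,N$ if $WE$ is red, and $S,E,W,N$ if it is blue.

**Step 1 (test).** Carry each vertex of $t_1$ along $w$ by the face gluings, discarding it when it is not a vertex of the next face. If some vertex returns to itself, output $\mathcal V$ and stop.

**Step 2 (rewrite).** Compute the set $A$ of all words obtainable from $ww$ by flips and rotations. For each tetrahedron $t$, let $P(t)$ consist of the four vertices of $t$ and the classes $[\alpha]$ of the words $\alpha\in A$ based at $t$.

For each face $f$ from $t$ to $t'$, define a partial bijection $\varphi_f$ from $P(t)$ to $P(t')$. It is the gluing map on the three vertices of $f$, and
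$$\varphi_f[f\alpha]=[\alpha f]\qquad\text{for } f\alpha\in A.$$
We say that the elements of its domain lie in the top face $f$ of $t$, and those of its image lie in the bottom face $f$ of $t'$.

**Step 3 (sort).** Compare distinct $p,q\in P(t)$ horizontally as follows.

- If no top face contains both, the one in the face $WNS$ is west of the one in the face $ENS$.
- If a top face $f$ contains both, compare $\varphi_f(p)$ with $\varphi_f(q)$. Copy or reverse the answer, according as $\varphi_f$ preserves or reverses the horizontal order of the vertices of $f$.

Compare them vertically in the same way, using the bottom faces $SWE$ and $NWE$ and the maps $\varphi_f^{-1}$.

**Step 4 (glue).** The two orders make $P(t)$ a configuration of points in the plane. A *cell* is a set of three or four points of some $P(t)$ whose bounding box has no point of $P(t)$ in its interior. Two cells are *equivalent* if a composition of maps $\varphi_f^{\pm1}$ takes one to the other.

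Output one tetrahedron for each class of four-point cells. Glue two faces when they are equivalent, by the bijection that the equivalence gives. The top diagonal of a tetrahedron joins its northernmost and southernmost points. An edge is red when its slope is positive, and blue otherwise.

## 3. Standard background

Let $G=\pi_1(M)$. The orbit space $\mathcal O$ of $\Psi$ is a plane on which $G$ acts, preserving two transverse singular foliations. We call the stable foliation vertical and the unstable one horizontal. A point is *periodic* if its stabiliser is nontrivial, that is, if it comes from a closed orbit. A *rectangle* is an embedded copy of $[0,1]^2$ whose vertical and horizontal segments lie in vertical and horizontal leaves. We use the following basic facts; see [FM] and [BM, Chapter 1].

**(O1)** Periodic points are dense, no two lie on the same leaf, and the $G$-orbit of each is closed and discrete.

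**(O2)** The stabiliser of a periodic point is infinite cyclic. Each nontrivial element of it topologically contracts one of the two leaves through the point and expands the other.

**(O3)** Leaves contain no loops, and a vertical and a horizontal leaf meet at most once.

By (O3), if two points lie in each of two rectangles, the boxes they span in the two rectangles have the same boundary and so coincide. Hence *two rectangles whose interiors meet intersect in a rectangle*.

Let $Z\subset\mathcal O$ be the set of lifts of $\Lambda$. A rectangle is *empty* if its interior misses $Z$. An empty rectangle with a point of $Z$ on each closed side is an *edge*, *face* or *tetrahedron rectangle*, according as it contains two, three or four points of $Z$. The construction that defines $\mathcal V(\Psi,\Lambda)$ is the following; see [LMT, §4] and [T1, §3].

**(AG)** Every empty rectangle lies in a tetrahedron rectangle. The edge, face and tetrahedron rectangles, with inclusion as incidence, are the simplices of an ideal triangulation $\widetilde{\mathcal V}$. The group $G$ permutes them freely, and the quotient is the finite veering triangulation $\mathcal V(\Psi,\Lambda)$. The top diagonal of a tetrahedron joins the points on its horizontal sides, and the red edges are those of positive slope.

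One can also perform the construction in the universal cover of $\mathcal O-Z$, as in [LMT, PS]. The rectangles there are the lifts of the empty rectangles, so the quotient is the same.

Thus a tetrahedron rectangle has vertices $N,S,W,E$ in the interiors of its four sides, ordered as in Section 2. The vertical leaves through $N$ and $S$ cut it into three *columns*. The middle column is the rectangle of the top diagonal. Each top face is the union of the middle column and one outer column. The bottom faces have the same description in terms of rows.

Since $\widetilde{\mathcal V}\to\mathcal V$ is a covering, paths and flips lift. A flow cycle lifts to a bi-infinite sequence of tetrahedron rectangles. These have exactly one common point, as we reprove below. By definition, $\gamma$ is the corresponding orbit of $\Psi$.

## 4. Paths between tetrahedron rectangles

The letters $R,R',T,T'$ always denote tetrahedron rectangles.

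**Lemma 1.** *Every rectangle $Q$ lies in only finitely many tetrahedron rectangles.*

*Proof.* Choose a periodic point $y$ in the interior of $Q$, with stabiliser $\langle k\rangle$. By (O1) and the finiteness of $\mathcal V$, the pairs $(R,p)$ with $p\in R\cap Gy$ form finitely many $G$-orbits. Equivalently, the tetrahedron rectangles containing $y$ form finitely many $\langle k\rangle$-orbits. For each such $R$, (O2) shows that $k^nR$ is too thin or too short to contain $Q$ when $|n|$ is large. ∎

Write $R\le R'$ if $R\cap R'$ is a rectangle of full height in $R$. This is equivalent to its being a rectangle of full width in $R'$. Indeed, suppose it has full height in $R$ but not full width in $R'$. Then $R'$ crosses an entire vertical side of $R$, so it contains $W$ or $E$ in its interior, which is impossible. The converse is symmetric.

**Lemma 2.** *The relation $\le$ is a partial order. If $R\le R'$, then*
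$$R\le T\le R'\iff T\supset R\cap R'.$$

*Proof.* Reflexivity and antisymmetry are immediate. Suppose $R\le T\le R'$. Inside $T$, the horizontal strip $R\cap T$ crosses the vertical strip $T\cap R'$. Their intersection has full height in $R$ and full width in $R'$, so it is all of $R\cap R'$. This proves transitivity and the forward implication. Conversely, if $T\supset R\cap R'$, then $R\cap T$ has full height in $R$ and $T\cap R'$ has full width in $R'$. ∎

**Lemma 3.** *Let $R\le R'$ and $Q=R\cap R'$.*

1. *The paths from $R$ to $R'$ form a single finite, nonempty flip class.*
2. *Every face on such a path contains $Q$.*
3. *Every top face of $R$ that contains $Q$ begins such a path.*

*Proof.* A face leading from $T$ to $T'$ has full height in $T$ and full width in $T'$. So it equals $T\cap T'$, and $T<T'$. By Lemma 2, the tetrahedra on a path from $R$ to $R'$ are therefore distinct and contain $Q$. This proves (2). With Lemma 1 it shows that there are finitely many paths.

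For the rest, induct on the number of $T$ with $R\le T\le R'$, which is finite by Lemmas 1 and 2. If $R=R'$, the only path is the empty one, and no face contains $Q$.

Suppose $R<R'$. Then $R'$ crosses the north or south side of $R$. Since $R'$ is empty, $Q$ lies on one side of the vertical leaf through $N$ or through $S$. So some top face of $R$ contains $Q$.

Let $F$ be any such face, leading to $T$. Then $R<T\le R'$ by Lemma 2. By induction, the paths from $R$ to $R'$ that begin with $F$ exist and are all related by flips.

Finally, suppose both top faces contain $Q$. Then so does the middle column of $R$, and hence so does the tetrahedron $T'$ above the top diagonal of $R$. Thus $R<T'\le R'$, and by induction there is a path from $T'$ to $R'$. Append it to the two flanks of that diagonal. The resulting paths begin with different faces and differ by one flip. ∎

**Lemma 4.** *If $R$ and $R'$ both contain a rectangle $Q$, they are joined in the undirected dual graph by a chain of faces containing $Q$.*

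*Proof.* Extend $Q$ vertically to full height in $R$, and also in $R'$. The union of these two strips is an empty rectangle, so it lies in some $T$. Then $R\le T$ and $R'\le T$. Apply Lemma 3 to both pairs. ∎

**Lemma 5.** *If $h\in G$ and $R<hR$, then $\bigcap_{n\in\mathbb Z}h^nR$ is a single point. It is the unique fixed point of $h$ in $R$.*

*Proof.* By Lemma 2, the sets $R\cap h^nR$ for $n>0$ are nested vertical strips of $R$. By Lemma 1 they shrink to a vertical segment. Likewise, those for $n<0$ shrink to a horizontal segment. So the intersection is one point. The intersection is also $h$-invariant and contains every fixed point of $h$ in $R$. ∎

## 5. Proof of the theorem

### Step 1 detects peripheral cycles

Lift $w$ to a path from $R_0$ to $hR_0$, where $h\in G$. Then $R_0<hR_0$. Let $x$ be the point given by Lemma 5. The rectangles in the lift of $\zeta$ include all the $h^nR_0$ and lie between them. By Lemma 2 their intersection is $\{x\}$. So $x$ represents $\gamma$, and $\zeta$ is peripheral exactly when $x\in Z$.

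If $x\in Z$, then $x$ is a vertex of every face of the lifted path, by Lemma 3(2). Since $hx=x$, this vertex returns to itself along $w$. Conversely, a vertex that returns to itself lifts to a point of $R_0\cap Z$ fixed by $h$. That point is $x$, by Lemma 5.

### Step 2 finds the punctures

From now on assume $x\notin Z$, and put $Z'=Z\cup Gx$.

**Proposition 6.** *The set $A$ is finite. For each lift $R$ of each tetrahedron $t$ there is a bijection $P(t)\to R\cap Z'$, and these bijections are $G$-equivariant. For each lift $F$ of a face $f$, they turn $\varphi_f$ into the identity map of $F\cap Z'$.*

*Proof.* The vertices of $t$ correspond to $R\cap Z$, so only the points of $Gx$ need attention. By (O1), these lie on no leaf through a point of $Z$. Hence each point of $R\cap Gx$ is interior to a column of $R$.

Put $g=h^2$. The point $x$ is nonsingular, so $g$ preserves each of its four half-leaves. By (O2) and $R_0<gR_0$, the element $g$ contracts the horizontal leaf and expands the vertical one. For $p=kx$, put $g_p=kgk^{-1}$. This does not depend on the choice of $k$, because the stabiliser of $x$ is abelian.

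Let $p\in R\cap Gx$. The rectangle $g_pR$ extends beyond $R$ at both ends of the vertical segment through $p$. So $R<g_pR$, and $g_pR$ crosses both the north and south sides of $R$. Since $g_pR$ is empty,
$$R\cap g_pR\ \text{ lies in the column of } R \text{ containing } p.\tag{$*$}$$

Let $C(R,p)$ be the set of words obtained by projecting the paths from $R$ to $g_pR$. By Lemma 3(1), it is a single finite flip class of closed paths. We prove three claims about these classes.

**(a)** *$C(R,p)=C(R',p')$ if and only if $(R,p)$ and $(R',p')$ lie in the same $G$-orbit.*

The "if" direction follows from the definition. For the converse, the two classes are based at the same tetrahedron, so after a translation we may assume $R=R'$. Lifting a word of the class gives $g_pR=g_{p'}R$. Hence $g_p=g_{p'}$ by freeness, and $p=p'$ by Lemma 5.

**(b)** *Let $F$ be a face from $R$ to $R'$, projecting to $f$. Some word of $C(R,p)$ begins with $f$ if and only if $p\in F$. Rotating any such word gives a word of $C(R',p)$.*

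By $(*)$, we have $p\in F$ exactly when $F\supset R\cap g_pR$. So the first statement is Lemma 3(2),(3). For the second, if $F\beta$ is a path from $R$ to $g_pR$, then $\beta\,(g_pF)$ is a path from $R'$ to $g_pR'$.

**(c)** *$A$ is the union of all the classes $C(R,p)$.*

The union contains $ww\in C(R_0,x)$. It is closed under flips and, by (b), under rotations. So it contains $A$.

For the reverse inclusion we may take $p=x$, by (a). By (O2), $g^{-n}R_0\le R$ for large $n$. Lemma 3 gives a path from $g^{-n}R_0$ to $R$ whose faces all contain $x$. We have $C(g^{-n}R_0,x)=C(R_0,x)\subset A$. Applying (b) at each face of the path gives $C(R,x)\subset A$.

By (a), (c) and freeness, $p\mapsto C(R,p)$ is a bijection from the finite set $R\cap Gx$ to the flip classes in $A$ based at $t$. Each class is finite, so $A$ is finite. The statement about $\varphi_f$ is (b). ∎

In particular, Step 2 terminates and each $\varphi_f$ is a well-defined partial bijection.

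### Step 3 finds their order

Distinct points $p,q\in R\cap Z'$ share no leaf, so they span a rectangle $Q\subset R$. A face containing both points contains $Q$. The horizontal comparison therefore passes through an increasing sequence of tetrahedron rectangles containing $Q$. By Lemma 1, it stops.

When it stops, no top face contains both points. They then lie in opposite outer columns, so the answer is correct. It remains correct when carried back across a face. This is because the west–east directions of two adjacent tetrahedra either agree on the whole common face or are opposite on it, and the vertices show which. The vertical comparison is symmetric.

### Step 4 builds the parent

By Steps 2 and 3, the cells in $P(t)$ are exactly the vertex sets of the face and tetrahedron rectangles *for $Z'$* that lie in a lift $R$ of $t$. Every face or tetrahedron rectangle for $Z'$ is empty for $Z$. So it lies in some such $R$ and is represented by a cell.

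By Proposition 6, equivalent cells represent rectangles in the same $G$-orbit, and the equivalence matches their vertices by an element of $G$. Conversely, suppose two cells represent $Q\subset R$ and $kQ\subset R'$, with $k\in G$. Then $R$ and $k^{-1}R'$ both contain $Q$. Lemma 4 joins them by a chain of faces containing $Q$, and the corresponding maps $\varphi_f^{\pm1}$ take the first cell to the second.

Thus the classes of cells are the $G$-orbits of face and tetrahedron rectangles for $Z'$, with the identifications given by $G$. By (AG) for the perfect set $\Lambda\cup\{\gamma\}$, the output is $\mathcal V(\Psi,\Lambda\cup\{\gamma\})=\mathcal V_\zeta$, with its coorientation and colouring. This proves the theorem. ∎

## 6. An example by hand

The figure-eight sister manifold has a veering triangulation with two tetrahedra $s$ and $t$. In $s$ the top diagonal is blue and the bottom diagonal is red. In $t$ it is the other way round. The faces $a,b$ lead from $s$ to $t$, and $c,d$ lead from $t$ to $s$, with gluings
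$$a\colon WNS\mapsto WNE,\qquad b\colon NSE\mapsto WSE,$$
$$c\colon WSN\mapsto ENW,\qquad d\colon SNE\mapsto ESW.$$
The flips are $ada\leftrightarrow bcb$ and $cac\leftrightarrow dbd$.

The edge $WN$ of $s$ gives a flow cycle of length one, with $w=ac$. No vertex returns to itself. The set $A$ has six words in four classes:
$$p=\{acac,\ adbd\},\quad q=\{bdad\},\quad p'=\{caca,\ dbda\},\quad q'=\{dadb\}.$$
The maps are $\varphi_a(p)=p'$, $\varphi_b(q)=q'$, $\varphi_c(p')=p$, $\varphi_d(p')=q$ and $\varphi_d(q')=p$. Sorting gives the following.

| | west to east | south to north | four-point cells |
|---|---|---|---|
| $s$ | $W,p,N,S,q,E$ | $S,q,W,p,E,N$ | $WpSq,\ pNSq,\ pNqE$ |
| $t$ | $W,S,p',N,q',E$ | $S,q',E,W,p',N$ | $WSp'q',\ Wp'q'E,\ p'Nq'E$ |

The only equivalence between four-point cells is $\varphi_d\colon p'Nq'E\mapsto qSpW$. So the parent has five tetrahedra. These cells and this identification agree with the computer calculation in [PS, Appendix A.2].
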